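\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathsf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dan}{\mathcal{D}^{an}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Erc}{\mathbf{E}_{\R\text{-}c}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
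\newcommand{\conv}{\overset{+}{\otimes}}
\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Prol}{Pr}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\sRHom}{R\mathcal{H}om}

\begin{document}

\title[A smooth Riemann--Hilbert correspondence]{A Riemann--Hilbert correspondence for $\mathcal{D}$-modules in Differential Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-coherent sheaves on the de Rham stack of a smooth manifold are modules over the ring of differential operators with $C^\infty$ coefficients. We prove a Riemann--Hilbert correspondence for these modules, allowing irregular singularities. On a real analytic manifold, the derived category of subanalytic sheaves, and more generally the category of stable enhanced subanalytic sheaves, embeds fully faithfully into smooth $\cD$-modules. The embedding respects tensor products, inverse images and, on constructible objects, proper direct images. It sends the enhanced solution complex of an analytic holonomic system to the infinite jet prolongation of that system. It restricts to an equivalence between the $\R$-constructible enhanced ind-sheaves of D'Agnolo--Kashiwara and the smooth $\cD$-modules which are locally generated by proper direct images of such prolongations. The modules carry no topology, and the manifold needs no complex structure.
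\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector bundle with a flat connection is determined by its sheaf of horizontal sections. For a differential equation with singularities, the sheaf of solutions is not enough: the functions $e^{c/x}$ span isomorphic local systems on $(0,1)$, and only their growth tells them apart. On a complex manifold, the Riemann--Hilbert correspondence explains what to use in place of local systems. Regular holonomic systems correspond to $\C$-constructible sheaves \cite{Ka84,Me}. Arbitrary holonomic systems embed into the $\R$-constructible \emph{enhanced} ind-sheaves of D'Agnolo and Kashiwara \cite{DK}, which record growth by means of an extra real variable, following Tamarkin \cite{Ta}.

In derived differential geometry, Carchedi \cite{Ca} has proved that $\QC(M_{dR})\simeq\DMod(M)$ for every smooth (super)manifold $M$. Here $\DMod(M)$ consists of all complexes of modules over the differential operators with $C^\infty$ coefficients. This brings linear PDEs into derived $C^\infty$-geometry, but it does not say how to compute with them. Rings of smooth functions are not Noetherian, and since the modules have no topology, the usual methods of functional analysis do not apply to their $\Ext$ groups.

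In this article we show that $\DMod(M)$ contains the whole topological side of the irregular Riemann--Hilbert correspondence as a full subcategory. The dictionary is simple. An open set $U$, together with a growth rate $\varphi:U\to\R$, corresponds to the $\cD$-module
$$\cE(U,\varphi)=e^{\varphi}\cdot\{\text{smooth functions vanishing to infinite order outside }U\}.$$
Holomorphic holonomic systems account only for special $\R$-constructible enhanced ind-sheaves. With smooth coefficients, every one of them is a $\cD$-module.

The closest earlier work is that of Kashiwara and Schapira \cite{KS96}. They construct the Whitney functor from constructible sheaves to modules over \emph{analytic} differential operators, prove that it is exact, and study its inverse and direct images. Our functor is theirs, regarded as taking values in smooth $\cD$-modules and combined with the kernel $e^t$ of \cite{DK}. The Poincar\'e lemma for Whitney functions \cite{BP,Ch,Pr15} computes maps from the structure sheaf to values of the Whitney functor. The main new point is the computation of maps \emph{out of} these modules. They are not finitely generated, and the complexes of maps out of them are homotopy limits over a directed set with no countable cofinal subset. We reduce to the real line, and there we find a presentation for which the system is constant. Factorization of flat functions goes back to Tougeron \cite{To}, and was used in derived $C^\infty$-geometry by Steffens \cite{St}. Our formula for jet prolongations has a precursor for regular systems in \cite{KS96}, and a counterpart for tempered holomorphic functions in \cite{KS16}.

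\subsection{Organization and Main Results}
Manifolds are real analytic, Hausdorff and second countable. We write $\cO_M$ for the complex valued \emph{smooth} functions, $\cD_M$ for the differential operators with coefficients in $\cO_M$, and $\DMod(M)$ for the unbounded derived $\infty$-category of left $\cD_M$-modules. This is the complexification of the category in \cite{Ca}. Its tensor product $\otimes$ is the derived algebraic tensor product over $\cO_M$.

In Section \ref{sec:flat} we define the modules $\cE(U,\varphi)$ and show that they are flat over $\cO_M$. In Section \ref{sec:whitney} we discuss the Whitney functor. In Section \ref{sec:enh} we recall the category $\bE(M)$ of stable enhanced subanalytic sheaves, and construct a functor $\RH$ from it to $\DMod(M)$. In Section \ref{sec:ff} we prove the main result.

\begin{theorem}[Theorem \ref{thm:ff} and Proposition \ref{prop:ops}]
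The functor
$$\RH:\bE(M)\longrightarrow\DMod(M)$$
is fully faithful, and its image is the localizing subcategory generated by the modules $\cE(U,\varphi)$. It takes convolution to tensor product and commutes with inverse images. On $\R$-constructible objects it commutes with proper direct images.
\end{theorem}

In particular, the derived category of all subanalytic sheaves is a full subcategory of $\DMod(M)$.

In Section \ref{sec:prol} we relate $\RH$ to differential equations. A linear system $N$ with analytic coefficients has a derived infinite prolongation $\Prol(N)\in\DMod(M)$. For a single equation $Pu=0$, this is the two-term complex given by $P$ acting on smooth sections of the infinite jet bundle.

\begin{theorem}[Theorem \ref{thm:prol}]
Let $N$ be a holonomic system on a complexification of $M$, with enhanced solution complex $\Sol^E(N)$. Then $\RH\left(\Sol^E(N)|_M\right)\simeq\Prol(N)$, naturally in $N$.
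\end{theorem}

In Section \ref{sec:hol} we call a smooth $\cD$-module \emph{holonomic} if it is locally obtained from proper direct images of such prolongations by shifts, cones and retracts. We then obtain the Riemann--Hilbert correspondence.

\begin{theorem}[Theorem \ref{thm:rh}]
The functor $\RH$ restricts to an equivalence
$$\Erc(M)\simeq\DMod_{hol}(M)$$
between $\R$-constructible enhanced ind-sheaves and holonomic smooth $\cD$-modules.
\end{theorem}

\section{Flat functions and exponential modules}\label{sec:flat}

Let $U\subseteq M$ be open and subanalytic. An estimate on $U$ is said to hold \emph{locally} if it holds in an analytic chart near each point of $M$, including the boundary points of $U$. In such a chart we put $\delta=\delta_U=\min\left(1,\operatorname{dist}(\,\cdot\,,M\setminus U)\right)$.

We use the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}: if $a,b$ are continuous subanalytic functions on a compact subanalytic set and $a^{-1}(0)\subseteq b^{-1}(0)$, then $|a|\ge c|b|^N$ for some $c,N>0$.

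\begin{definition}
A smooth function on $U$ is \textbf{tempered} if each of its derivatives is locally $O(\delta^{-N})$ for some $N$. It is \textbf{flat} if each derivative is locally $O(\delta^{N})$ for all $N$. These conditions define sheaves $\cT_U\supseteq\cI_U$ on $M$. A \textbf{weight} on $U$ is a continuous function $U\to\R$ whose graph is subanalytic in $M\times\PR$, where $\PR=\R\cup\{\infty\}$ is the real projective line.
\end{definition}

Thus $\cI_U$ is an ideal of $\cT_U$. It is also the ideal of $\cO_M$ of functions vanishing to infinite order on $M\setminus U$. The \L ojasiewicz inequality on the closure of the graph shows that a weight is locally $O(\delta^{-N})$ for some $N$.

\begin{lemma}\label{lem:smooth}
For every weight $\varphi$ there is a real tempered function $\tilde\varphi$ with $|\varphi-\tilde\varphi|\le1$.
\end{lemma}

\begin{proof}
By a partition of unity on $M$, it suffices to work in a chart near a boundary point of $U$. On the closure of $\{(x,y):|\varphi(x)-\varphi(y)|\ge1\}$, the equality $x=y$ implies $\delta(x)=0$. Hence there are $c,N$ such that $|\varphi(x)-\varphi(y)|<1$ whenever $|x-y|<c\,\delta(x)^N$. Let $\Delta$ be a regularized distance function, that is, a tempered function comparable to $\delta$, and put $\epsilon=c'\Delta^N$ with $c'$ small. For a standard mollifier $\kappa$ and $n=\dim M$, take
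$$\tilde\varphi(x)=\epsilon(x)^{-n}\int\varphi(y)\,\kappa\left(\frac{x-y}{\epsilon(x)}\right)dy.$$
Differentiating the kernel bounds each derivative of $\tilde\varphi$ by a power of $1/\delta$.
\end{proof}

\begin{definition}
The \textbf{exponential module} of a weight $\varphi$ on $U$ is the $\cD_M$-module $\cE(U,\varphi)=e^{\tilde\varphi}\cI_U$.
\end{definition}

Its sections are the smooth functions on $U$ whose derivatives are locally $O(e^\varphi\delta^N)$ for all $N$. So it does not depend on $\tilde\varphi$, and it is unchanged if a bounded weight is added to $\varphi$.

We now present $\cI_U$ as a colimit of free modules. A \textbf{gauge} on $U$ is a tempered function $r:U\to[1,\infty)$ such that locally $1/\delta=O(r^N)$ for some $N$. Gauges exist, by regularized distances and a partition of unity. Let $\Lambda$ be the set of smooth convex functions $\lambda:\R\to[0,\infty)$ such that $\lambda'(s)\to\infty$ as $s\to\infty$ and $\lambda^{(k)}$ is bounded for each $k\ge2$. Put
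$$h_\lambda=\exp\left(-\lambda(\log r)\right).$$
Then $h_\lambda$ is flat and $\log h_\lambda$ is tempered. Write $\lambda\prec\mu$ if $(\lambda(s)-\mu(s))/s\to\infty$. In this case $h_\lambda/h_\mu$ is flat.

\begin{lemma}\label{lem:colim}
The set $\Lambda$ is directed. For $\mathcal{R}=\cO_M$ or $\mathcal{R}=\cT_U$, multiplication by the functions $h_\lambda$ gives an isomorphism
$$\colim_{\lambda\in\Lambda}\mathcal{R}\stackrel{\sim}{\longrightarrow}\cI_U,$$
where the transition maps are multiplication by $h_\lambda/h_\mu$.
\end{lemma}

\begin{proof}
Let $m_1,m_2,\ldots$ be functions with $m_j(s)/s\to\infty$. We claim that some $\lambda\in\Lambda$ is eventually at most $m_j$, for each $j$. Choose $s_n\ge0$ with $s_{n+1}\ge s_n+1$ such that $m_j(s)\ge ns$ for $j\le n$ and $s\ge s_n$. Let $\kappa\ge0$ be a bump function of integral one supported in $[0,1]$. Define $\lambda$ by $\lambda''(s)=\sum_n\kappa(s-s_n)$ and $\lambda=0$ for $s\le0$. Then $\lambda(s)\le ns$ on $[s_n,s_{n+1}]$, which proves the claim. Applied to $\lambda_1/2$ and $\lambda_2/2$, it shows that $\Lambda$ is directed.

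Let $g$ be a germ of $\cI_U$, and work on a small compact neighborhood of the point. Since $r$ is tempered, each of the countably many functions
$$m_\gamma(s)=-\log\sup\left\{|\partial^\gamma g(x)|:\log r(x)\ge s\right\}$$
satisfies $m_\gamma(s)/s\to\infty$. By the claim, there is a $\lambda$ with $\partial^\gamma g=O(h_\lambda^2)$ for all $\gamma$. Then $g/h_\lambda$ is flat. This proves surjectivity. If $ah_\lambda=0$, then $a$ vanishes on $U$, so $a\cdot(h_\lambda/h_\mu)=0$ for $\lambda\prec\mu$. This proves injectivity.
\end{proof}

\begin{corollary}\label{cor:flat}
The modules $\cE(U,\varphi)$ are flat over $\cO_M$, and $\cT_U\otimes\cI_U\simeq\cI_U$. Multiplication and composition of functions give equivalences
\begin{align*}
\cE(U,\varphi)\otimes\cE(V,\psi)&\simeq\cE(U\cap V,\varphi+\psi),\\
f^*\cE(U,\varphi)&\simeq\cE(f^{-1}U,\varphi\circ f),
\end{align*}
where $f^*$ is the derived inverse image along an analytic map $f$.
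\end{corollary}

\begin{proof}
As an $\cO_M$-module, $\cE(U,\varphi)$ is isomorphic to $\cI_U$. So the first sentence follows from Lemma \ref{lem:colim}, and for the rest we may assume $\varphi=\psi=0$. The map $\cI_U\otimes\cI_V\to\cI_{U\cap V}$ is injective by flatness. It is surjective because, by the proof of the lemma, each germ of $\cI_{U\cap V}$ is a product of two such germs.

By the \L ojasiewicz inequality, $\delta_U\circ f$ and $\delta_{f^{-1}U}$ are locally bounded by constant multiples of positive powers of each other. Hence $f$ pulls back tempered functions to tempered functions, and gauges to gauges. Now apply Lemma \ref{lem:colim} to $r$ and to $r\circ f$.
\end{proof}

\section{The Whitney functor}\label{sec:whitney}

Let $\Sub(M)$ be the derived $\infty$-category of sheaves of vector spaces on the subanalytic site of $M$ \cite{KS01,Pr08}. Such sheaves are the ind-objects of the category of compactly supported $\R$-constructible sheaves. The bounded $\R$-constructible complexes form a full subcategory of $\Sub(M)$, and the sheaves $\C_U$, for $U$ open, subanalytic and relatively compact, are compact generators. For $S$ locally closed and subanalytic we write $F_S=\C_S\otimes F$.

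\L ojasiewicz's theorem on regular separation gives exact sequences
$$0\to\cI_{U\cap V}\to\cI_U\oplus\cI_V\to\cI_{U\cup V}\to0.$$
So there is a unique colimit preserving functor $W$ from subanalytic sheaves to $\cD_M$-modules with $W(\C_U)=\cI_U$. On constructible sheaves it is the Whitney functor of Kashiwara and Schapira, which is exact \cite[\S2]{KS96}. Passing to filtered colimits, $W$ is exact, and it induces a colimit preserving functor
$$W:\Sub(M)\to\DMod(M).$$

\begin{lemma}\label{lem:W}
There are natural equivalences $WF\otimes WG\simeq W(F\otimes G)$ and, for $f$ analytic, $f^*WF\simeq W(f^{-1}F)$.
\end{lemma}

\begin{proof}
The underived functors preserve colimits and agree on the sheaves $\C_U$, so they are isomorphic. This gives natural maps from the derived functors on the left. These are equivalences on the generators $\C_U$ by Corollary \ref{cor:flat}.
\end{proof}

We write $f_*$ for the right adjoint of $f^{-1}$ on $\Sub$, and for the right adjoint of $f^*$ on $\DMod$. The plain direct image of an $\cO$-module, which is exact, is denoted $f_\bullet$.

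For a projection $p:M\times Y\to M$, the Spencer resolution shows that $p_*K$ is $p_\bullet$ of the relative de Rham complex of $K$. On complexes supported in a fixed closed set proper over $M$, it therefore preserves direct sums and satisfies the projection formula $p_*K\otimes K'\simeq p_*(K\otimes p^*K')$. For the zero section $i:M\to M\times\R_s$ one has $i_*K=K[[s]]$.

We say that $G\in\Sub(Y)$ has \textbf{proper support} for $f:Y\to M$ if $G\simeq G_Z$ for a closed subanalytic set $Z$ proper over $M$. The equivalence $f^*W\simeq Wf^{-1}$ determines by adjunction a map $Wf_*\to f_*W$, called its \textbf{mate}. The following is a version of the direct image theorem of \cite{KS96}. We include a proof because we need this particular map.

\begin{proposition}\label{prop:push}
If $p:M\times Y\to M$ is a projection and $G$ has proper support, then the mate $Wp_*G\to p_*WG$ is an equivalence.
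\end{proposition}

\begin{proof}
For fixed $Z$ both sides preserve direct sums, so we may assume that $G$ is constructible with compact support. Cutting $G$ into pieces, we may assume $Y=\R^k$. Since mates compose, we may assume $Y=\R$. By cell decomposition, $G$ is built by shifts and cones from sheaves $\C_B$ with
$$B=\{(x,s):x\in S,\ a(x)\le s\le b(x)\},$$
where $S$ is locally closed and $a\le b$ are bounded continuous subanalytic functions. These functions extend to an open subanalytic set $U$ in which $S$ is closed. Comparing $U$ with $U\setminus S$, we may assume that $S=U$.

Now $p_*\C_B=\C_U$, and we must show that
$$0\to\cI_U\to p_\bullet W(\C_B)\stackrel{\partial_s}{\longrightarrow}p_\bullet W(\C_B)\to0$$
is exact, where $W(\C_B)=\cI_{U\times\R}/\cI_{(U\times\R)\setminus B}$. The first map is injective because $B\to U$ is onto. The second is surjective because $\int_0^s$ preserves $p_\bullet\cI_{U\times\R}$.

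Suppose that $u\in p_\bullet\cI_{U\times\R}$ and that $\partial_su$ vanishes to infinite order on $B$. Then $\partial_su=g_-+g_+$ with $g_-\in\cI_{\{s<a\}}$ and $g_+\in\cI_{\{s>b\}}$. Choose $R>|a|,|b|$. The functions $u_+=\int_{-R}^sg_+$ and $u_-=\int_R^sg_-$ vanish to infinite order on $B$. The difference $u-u_+-u_-$ is independent of $s$, so it lies in $\cI_U$.
\end{proof}

\section{Enhanced sheaves}\label{sec:enh}

\subsection{Recollections}
Let $\pi:M\times\PR\to M$ be the projection and $t$ the coordinate on $\R\subset\PR$. For sheaves on $M\times\PR$, we abbreviate $F_{S\times\PR}$ to $F_S$ and $f\times\mathrm{id}_\PR$ to $f$. Convolution is defined by
$$A\conv B=q_{3*}\left((q_1^{-1}A\otimes q_2^{-1}B)_\Sigma\right),$$
where $q_j:M\times\PR^3\to M\times\PR$ are the projections and $\Sigma=\{t_1+t_2=t_3\}\subset M\times\R^3$. For a weight $\varphi$ on a locally closed subanalytic set $S$, put
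$$\EE(S,\varphi)=\colim_{a\to+\infty}\C_{\{x\in S,\ t\in\R,\ t\ge\varphi(x)+a\}},\qquad\one=\EE(M,0).$$
The colimit is taken in subanalytic sheaves, where it is not zero.

\begin{definition}
Let $\bE(M)$ be the localizing subcategory of $\Sub(M\times\PR)$ generated by the objects $\EE(U,\varphi)$ with $U$ open and relatively compact. Let $\bE_c(M)$ be the subcategory they generate under shifts and cones. An object $F\in\bE(M)$ is \textbf{$\R$-constructible} if $F_U\in\bE_c(M)$ for all such $U$. These objects form the subcategory $\Erc(M)$.
\end{definition}

The bounded objects of $\Erc(M)$ form the category $\mathsf{E}^b_{\R\text{-}c}(\mathrm{I}\C_M)$ of \cite{DK}; the comparison between ind-sheaves and subanalytic sheaves is in \cite{It}. We need the following facts from \cite[\S4]{DK}.
\begin{itemize}
\item[(E1)] $\EE(U,\varphi)\simeq\C_{\{t=\varphi\}}\conv\one$ and $\EE(U,\varphi)\conv\EE(V,\psi)\simeq\EE(U\cap V,\varphi+\psi)$. For $F\in\bE(M)$ one has $\EE(U,0)\conv F\simeq F_U$.
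\item[(E2)] $\bE_c(M)$ consists of the objects $A\conv\one$, with $A$ a constructible complex of compact support. It is closed under retracts.
\item[(E3)] Inverse images, and direct images with proper support, commute with $-\conv\one$. They preserve $\bE$ and $\Erc$.
\item[(E4)] For $U$ relatively compact and $G\in\bE(M)$, the natural map
$$\RHom(\EE(U,\varphi),G)\to\RHom(\C_{\{t\ge\varphi\}},G)$$
is an equivalence. In particular $\EE(U,\varphi)$ is compact in $\bE(M)$.
\end{itemize}
These are stated in \cite{DK} for bounded objects, and extend to $\bE(M)$ by colimits. For (E4), note that the compact objects $\C_{\{\varphi+a\le t<\varphi+b\}}$ are left orthogonal to $\bE_c(M)$, hence to $\bE(M)$.

Let $S$ be closed in $U$, and put $Z_a=\{x\in S,\ t\ge\varphi+a\}$. Then $\RHom(\C_{U\times[0,\infty)},\C_{Z_a})$ is the cohomology of the pair $(Z_a,Z_a\cap\{t<0\})$. Projecting this pair to $S$, we get from (E4)
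\begin{equation}\label{eq:hom}
\RHom\left(\EE(U,0),\EE(S,\varphi)\right)\simeq R\Gamma\left(S,\{\varphi<-a\};\C\right),\qquad a\gg0.
\end{equation}

\subsection{The functor $\RH$}

\begin{definition}
Let $\cL=\cE(M\times\R,t)\in\DMod(M\times\PR)$. Define
$$\Phi:\Sub(M\times\PR)\to\DMod(M),\qquad\Phi(A)=\pi_*(\cL\otimes WA).$$
The \textbf{Riemann--Hilbert functor} $\RH$ is the restriction of $\Phi$ to $\bE(M)$.
\end{definition}

Explicitly, $\Phi(A)$ is the complex in degrees $0$ and $1$ given by $\partial_t+1$ acting on $\pi_\bullet W(A_{M\times\R})$. The functor $\Phi$ preserves colimits, and the projection formula gives
\begin{equation}\label{eq:cut}
\Phi(A_S)\simeq W(\C_S)\otimes\Phi(A)\qquad(S\subseteq M).
\end{equation}

\begin{lemma}\label{lem:exp}
Let $\varphi$ be a weight on an open set $U$. Then $\Phi$ sends each of
$$\C_{\{t=\varphi\}},\qquad\C_{\{t\ge\varphi\}},\qquad\EE(U,\varphi),\qquad\C_{\{t<\varphi\}}[1]$$
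to $\cE(U,\varphi)$. In the last case the equivalence is $g\mapsto\int e^tg\,dt$.
\end{lemma}

\begin{proof}
The sections of $\pi_\bullet\cI_{U\times\R}$ are the functions which are flat in $x$ and Schwartz in $t$. On them $\partial_t+1$ is invertible, with inverse $g\mapsto\int_0^\infty e^{-s}g(x,t-s)\,ds$. This inverse preserves vanishing on $\{t\le\varphi\}$. Hence $\Phi$ kills $\C_{U\times\R}$ and $\C_{\{t>\varphi\}}$, and $\partial_t+1$ is surjective on $\pi_\bullet W(\C_{\{t\ge\varphi\}})$.

An element of its kernel is represented by some $u\in\pi_\bullet\cI_{U\times\R}$ which equals $h(x)e^{-t}$ on $\{t\ge\varphi\}$, and it is determined by $h$. Evaluating $\partial_x^\gamma u$ at $t=\varphi(x)$ shows that $h\in\cE(U,\varphi)$. Conversely, let $h\in\cE(U,\varphi)$, and let $\chi$ be a smooth function equal to $0$ on $(-\infty,-3]$ and to $1$ on $[-2,\infty)$. Then
$$u=\left(he^{-\tilde\varphi}\right)\cdot e^{-(t-\tilde\varphi)}\chi(t-\tilde\varphi)$$
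lies in $\pi_\bullet\cI_{U\times\R}$, because $he^{-\tilde\varphi}$ is flat and $\tilde\varphi$ is tempered. Thus $\Phi(\C_{\{t\ge\varphi\}})\simeq\cE(U,\varphi)$.

Restriction to $\{t\ge\varphi+a\}$ does not change $h$, so the same holds for $\EE(U,\varphi)$. The two remaining cases follow from the vanishing statements above. For the last formula, note that $\int e^t(\partial_t+1)u\,dt=h$.
\end{proof}

\begin{proposition}\label{prop:ops}
Let $f:Y\to M$ be analytic.
\begin{itemize}
\item[i)] For $G\in\bE(M)$, there is a natural equivalence $f^*\RH(G)\simeq\RH(f^{-1}G)$.
\item[ii)] For $A\in\Sub(M\times\PR)$ and $G\in\bE(M)$, there is a natural equivalence $\Phi(A\conv G)\simeq\Phi(A)\otimes\RH(G)$.
\item[iii)] Let $G\in\bE(Y)$ have proper support. If $f$ is a projection, or if $G$ is $\R$-constructible, then the mate $\RH(f_*G)\to f_*\RH(G)$ of i) is an equivalence.
\end{itemize}
\end{proposition}

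\begin{proof}
i) Define $f^*\Phi\to\Phi f^{-1}$ by composing the base change map $f^*\pi_*\to\pi_*f^*$ with the equivalences $f^*\cL\simeq\cL$ and $f^*W\simeq Wf^{-1}$. On $\EE(U,\varphi)$ this is $h\mapsto h\circ f$, which is an equivalence by Corollary \ref{cor:flat}. Both sides preserve colimits.

ii) By Lemma \ref{lem:W}, Proposition \ref{prop:push} and the projection formula, $\Phi(A\conv G)$ is the direct image to $M$ of
$$q_1^*WA\otimes q_2^*WG\otimes W(\C_\Sigma)\otimes q_3^*\cL.$$
We push forward one variable at a time, using the projection formula at each step. Along $t_3$, Lemma \ref{lem:exp} on $M\times\PR^2$ turns the last two factors into
$$\cE(M\times\R^2,t_1+t_2)\simeq q_1^*\cL\otimes q_2^*\cL.$$
Along $t_2$, the factor $q_2^*(\cL\otimes WG)$ becomes $\RH(\pi^{-1}G)$, which is $\pi^*\RH(G)$ by i). Along $t_1$ we then obtain $\Phi(A)\otimes\RH(G)$.

iii) The map in i) is pasted from three maps, so its mate is pasted from their three mates. These are the equivalence $\pi_*f_*\simeq f_*\pi_*$, the map of the projection formula for $\cL$, and the map $Wf_*\to f_*W$. If $f$ is a projection, all three are equivalences.

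A general $f$ is a closed embedding followed by a projection, and a closed embedding is locally a composite of zero sections $i:Y\to Y\times\R_s$. As the statement is local, it remains to treat $i$ and $G=\EE(U,\varphi)$. In this case the mate is the Taylor expansion
$$\cE(U\times\R,\varphi)/\cE(U\times(\R\setminus0),\varphi)\to\cE(U,\varphi)[[s]].$$
It is injective by definition. It is surjective by Borel's lemma for functions with values in the Fr\'echet spaces of sections of $\cI_U$.
\end{proof}

\section{Full faithfulness}\label{sec:ff}

Call a pair $(F,G)$ of objects of $\bE(M)$ \textbf{good} if the map
$$\RHom(F,G)\to\RHom_{\cD_M}(\RH F,\RH G)$$
is an equivalence. For fixed $G$, the objects $F$ with $(F,G)$ good form a localizing subcategory.

\begin{lemma}\label{lem:good}
Let $U\subseteq M$ be open and subanalytic, with complement $Z$.
\begin{itemize}
\item[a)] $(F_U,G)$ is good if and only if $(F_U,G_U)$ is. Similarly, $(F,G_Z)$ is good if and only if $(F_Z,G_Z)$ is.
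\item[b)] If $p$ is a projection and $G$ has proper support, then $(p^{-1}F,G)$ is good if and only if $(F,p_*G)$ is.
\item[c)] $(\EE(U,\varphi),G_U)$ is good if and only if $(\EE(U,0),\EE(U,-\varphi)\conv G)$ is.
\item[d)] If $G$ has compact support, then $(\one,G)$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
a) Since $\cI_U\otimes W(\C_Z)=0$, the functor $W(\C_Z)\otimes-$ is a localization of $\DMod(M)$ which kills every object $\cI_U\otimes K$. By \eqref{eq:cut}, $\RHom(\RH F_U,\RH G_Z)=0$. In the same way $\RHom(F_U,G_Z)=0$. Both statements follow.

b) By the definition of the mate, adjunction identifies the maps for the two pairs. The mate is an equivalence by Proposition \ref{prop:ops} iii).

c) Convolution with $\EE(U,-\varphi)$ is an autoequivalence of the category of objects of the form $G_U$. Tensoring with $\cE(U,-\varphi)$ is an autoequivalence of the category of objects of the form $\cI_U\otimes K$. By Proposition \ref{prop:ops} ii), $\RH$ intertwines the two.

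d) By b), we may assume that $M$ is a point. Then $\one$ is a compact generator of $\bE(M)$, its endomorphism complex is $\C$ by \eqref{eq:hom}, and $\RH(\one)=\C$.
\end{proof}

\subsection{The real line}

\begin{proposition}\label{prop:line}
Let $U=(0,1)\subset\R$. If $G\in\bE(\R)$ and $G\simeq G_{(0,1/2]}$, then $(\EE(U,0),G)$ is good.
\end{proposition}

\begin{proof}
Write $\cI=\cI_U$ and $\cT=\cT_U$, and let $\cD_\cT$ be the sheaf of differential operators with coefficients in $\cT$. Choose a gauge with $r=1/x$ on $(0,1/2]$.

Put $K=\cT\otimes\RH(G)$, a complex of $\cD_\cT$-modules. We have $\RH(G)\simeq\cI\otimes\RH(G)$ and $\cT\otimes\cI\simeq\cI$, so $\RH(G)\to K$ is an equivalence. Each $h_\lambda\cT$ is a $\cD_\cT$-submodule of $\cI$, because $\log h_\lambda$ is tempered. Extension of scalars and Lemma \ref{lem:colim} give
\begin{equation}\label{eq:lim}
\RHom_{\cD}(\cI,\RH G)\simeq\RHom_{\cD_\cT}(\cI,K)\simeq\lim_{\lambda\in\Lambda}H_\lambda(G),
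\end{equation}
where $H_\lambda(G)=\RHom_{\cD_\cT}(h_\lambda\cT,K)$. Let
$$\theta_\lambda:\RHom(\EE(U,0),G)\to H_\lambda(G)$$
be the resulting maps. We will show that each $\theta_\lambda$ is an equivalence. The diagram in \eqref{eq:lim} is then constant on a directed set, and the proposition follows.

Since $h_\lambda\cT\cong\cD_\cT/\cD_\cT(\partial_x-h_\lambda'/h_\lambda)$, the complex $H_\lambda(G)$ is the fiber of $\partial_x-h'_\lambda/h_\lambda$ acting on $R\Gamma([0,1];K)$. Hence $H_\lambda$ preserves direct sums. By (E4), so does the source of $\theta_\lambda$. We may therefore assume that $G=\EE(V,\varphi)_{(0,1/2]}$.

Choose $\epsilon>0$ so small that $(0,2\epsilon)$ is disjoint from $V$ or contained in it, and so that in the second case $\varphi$ is given there by a convergent Puiseux series. For $G_{(\epsilon,1/2]}$, the map $\theta_\lambda$ is an equivalence by Lemma \ref{lem:good} a) and d), because $h_\lambda\cT=\cI=\cO$ near $[\epsilon,1/2]$. It remains to treat $G=\EE((0,\epsilon],\varphi)$. If $\varphi$ is bounded we may replace it by $0$. Otherwise $\varphi\sim cx^{-\alpha}$ with $c\ne0$ and $\alpha>0$.

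Put $w=\varphi+\lambda(\log(1/x))$. Let $B$ be the space of smooth functions on $(0,\epsilon]$ whose derivatives are all $O(e^wx^N)$ for every $N$. Dividing by $h_\lambda$ identifies $H_\lambda(G)$ with the complex
$$B\stackrel{d/dx}{\longrightarrow}B.$$
Note that $\lambda'(\log(1/x))$ tends to infinity as $x\to0$, but is $O(\log(1/x))$.

\underline{Case 1}: $c<0$. Then $xw'\to+\infty$, so $e^w$ is increasing near $0$ and tends to $0$. Thus $B$ contains no non-zero constant, and $\int_0^x$ maps $B$ to $B$. Hence $H_\lambda(G)=0$. By \eqref{eq:hom}, the source of $\theta_\lambda$ is the cohomology of a pair $\left((0,\epsilon],(0,\eta)\right)$, which also vanishes.

\underline{Case 2}: $c>0$ or $\varphi=0$. Then $xw'\to-\infty$. So for each $N$, the function $e^wx^N$ is decreasing near $0$ and tends to infinity as $x\to0$. Thus $B$ contains the constants, and $\int_\epsilon^x$ maps $B$ to $B$. Hence $H_\lambda(G)=\C$, in degree $0$. By \eqref{eq:hom}, the source of $\theta_\lambda$ is also $\C$. It is generated by the restriction from $\{t\ge0\}$ to $\{t\ge\varphi+a\}$, for $a\gg0$. By the proof of Lemma \ref{lem:exp}, $\theta_\lambda$ sends this generator to the constant $1\in B$.
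\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:ff}
For every real analytic manifold $M$, the functor $\RH:\bE(M)\to\DMod(M)$ is fully faithful. Its image is the localizing subcategory generated by the exponential modules, and is coreflective.
\end{theorem}

\begin{proof}
It suffices to show that $(\EE(U,\varphi),G)$ is good for all $G$ and all $U$ which are relatively compact in a chart. By Lemma \ref{lem:good} a) and c), we may assume that $\varphi=0$ and $G\simeq G_U$.

Choose a continuous subanalytic function $\rho:M\to[0,1/2]$ with $U=\{\rho>0\}$, such as a truncated distance to $M\setminus U$. Since $\rho$ need not be smooth, we work with its graph $\Gamma\subset M\times\R$. Let $p$ and $q$ be the projections to $M$ and $\R$, and put
$$F=\EE(U,0),\qquad F_0=\EE((0,1),0)\in\bE(\R),\qquad G'=(p^{-1}G)_\Gamma.$$
Then $G'$ has compact support, $p_*G'\simeq G$, and $(p^{-1}F)_\Gamma\simeq(q^{-1}F_0)_\Gamma$. By Lemma \ref{lem:good} a) and b), if one of the pairs
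$$(F,G),\quad(p^{-1}F,G'),\quad\left((p^{-1}F)_\Gamma,G'\right),\quad(q^{-1}F_0,G'),\quad\left(F_0,(q_*G')_{(0,1)}\right)$$
is good, then all of them are. The last is good by Proposition \ref{prop:line}, since $q_*G'$ is supported in $[0,1/2]$.

The description of the image follows from Lemma \ref{lem:exp}. A right adjoint exists because $\bE(M)$ is compactly generated and $\RH$ preserves colimits.
\end{proof}

\begin{corollary}
The Whitney functor $W:\Sub(M)\to\DMod(M)$ is fully faithful.
\end{corollary}

\begin{proof}
By the projection formula, $W=\RH\circ\,e$ with $e(A)=\pi^{-1}A\otimes\one$. The functor $e$ is fully faithful on bounded objects \cite[\S4]{DK}. It preserves colimits and compact objects, so it is fully faithful.
\end{proof}

\begin{corollary}
For weights $\varphi,\psi$ on a relatively compact open subanalytic set $U$, and $a\gg0$,
$$\Ext^k_{\cD_M}\left(\cE(U,\varphi),\cE(U,\psi)\right)\cong H^k\left(U,\{\varphi-\psi>a\};\C\right).$$
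\end{corollary}

\begin{proof}
Tensor with $\cE(U,-\varphi)$, and apply Theorem \ref{thm:ff} and \eqref{eq:hom}.
\end{proof}

\section{Jet prolongations of holonomic systems}\label{sec:prol}

\subsection{Prolongations}
Let $X$ be a real analytic or a complex manifold. Write $\cA$ for the analytic, respectively holomorphic, functions and $\Dan$ for the corresponding differential operators. As before, $\cO$ and $\cD$ have smooth coefficients.

Let $\cJ=\mathcal{H}om_{\cA}(\Dan,\cO)$ be the sheaf of smooth sections of the bundle of infinite jets of $\cA$. In coordinates, its sections are formal series $\sum u_\gamma(x)(y-x)^\gamma$ with smooth coefficients. It has commuting actions of $\cD$ in the variable $x$ and of $\Dan$ in the variable $y$.

\begin{definition}
The \textbf{prolongation} of a complex $N$ of $\Dan$-modules is
$$\Prol(N)=\sRHom_{\Dan}(N,\cJ)\in\DMod(X).$$
\end{definition}

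Products of $\cO$-modules are exact, so the underlying $\cO$-module of $\Prol(N)$ is $\sRHom_\cA(N,\cO)$.

Recall that a meromorphic connection with poles along $H=\{f=0\}$ is a coherent $\cA[1/f]$-module $L$ with a flat connection. It is locally a direct summand of a free $\cA[1/f]$-module. We write $L^*$ for the dual connection.

\begin{lemma}\label{lem:mero}
For such an $L$, one has $\Prol(L)\simeq L^*\otimes_{\cA[1/f]}\cI_{X\setminus H}$.
\end{lemma}

\begin{proof}
The function $1/f$ is tempered on $X\setminus H$, so $f$ is invertible on $\cI_{X\setminus H}$. It therefore suffices to show that $\sRHom_\cA(\cA[1/f],\cO/\cI_{X\setminus H})=0$. This complex is given by the map $(a_n)\mapsto(a_n-fa_{n+1})$ on sequences of Whitney jets along $H$. Its inverse is $(b_n)\mapsto\left(\sum_kf^kb_{n+k}\right)$. The series defines a Whitney jet because $f^k$ vanishes to order $k$ on $H$.
\end{proof}

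\subsection{The comparison map}
Now let $X$ be complex. For $N$ a bounded complex with holonomic cohomology, let $\Sol^E(N)\in\Erc(X)$ be its enhanced solution complex \cite[\S9]{DK}, normalized by $\Sol^E(\cA)=\one$.

Let $\cC$ be the subanalytic sheaf of tempered smooth functions on $X\times\PR$, tensored with $\C_{X\times\R}$. Let $\cC^\bullet$ be the Koszul complex of the commuting operators $\partial_t-1$ and $\bar\partial$ on $\cC$, starting in degree $-1$. As usual, $\Dan$ acts on it through the functor $\varrho_!$ from sheaves to subanalytic sheaves \cite{KS01,Pr08}. Put
$$\cS(N)=\sRHom_{\Dan}(N,\cC^\bullet).$$

\begin{lemma}\label{lem:sol}
There is a natural equivalence $\Sol^E(N)\simeq\cS(N)\conv\one$, and hence $\RH(\Sol^EN)\simeq\Phi(\cS(N))$. The section $e^t$ defines an equivalence $\colim_a\C_{\{t<a\}}[1]\simeq\cS(\cA)$.
\end{lemma}

\begin{proof}
With tempered distributions in place of $\cC$, the first statement is the description of $\Sol^E$ in \cite[\S\S8--9]{DK}. To compare the two, let $\Omega\subseteq X\times\R$ be open and subanalytic in $X\times\PR$, and put $\tau=t+is$. For both tempered functions and tempered distributions, $\partial_s-i$ is surjective on $\Omega\times\R_s$, and its kernel is $e^{is}$ times the corresponding space on $\Omega$. The operators $\partial_t-1$ and $\partial_s-i$ have the same span as $\partial_\tau-1$ and $\partial_{\bar\tau}$. By \cite[Theorem 10.5]{KS96}, the complex of tempered holomorphic functions is computed by the Dolbeault complex with either kind of coefficients. So both versions of $\cC^\bullet(\Omega)[-1]$ compute the tempered holomorphic solutions of $\partial_\tau-1$ on $\Omega\times\R_s$. This proves the first statement, and Proposition \ref{prop:ops} ii) gives its consequence.

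By \cite[\S6]{DK}, the tempered solution complex on $X\times\C$ of the system satisfied by $e^\tau$ is $\colim_a\C_{\{\operatorname{Re}\tau<a\}}$. The same comparison gives the last statement.
\end{proof}

We now construct a natural map
$$\alpha_N:\Phi(\cS(N))\to\Prol(N).$$
Let $\cJ^{sm}$ be the sheaf of formal series in $y-x$ and $\bar y-\bar x$ with smooth coefficients. Its Dolbeault complex in $y$ is a resolution of $\cJ$. For $g\in\pi_\bullet\cI_\Omega$ and $u$ tempered on $\Omega$, let $m(g\otimes u)\in\cJ^{sm}$ be obtained by expanding the integrand of
$$\int_\R g(x,t)\,u(y,t)\,dt$$
at $y=x$. The coefficients are smooth, because $g$ times any derivative of $u$ is flat. These maps are compatible with inclusions of open sets $\Omega$, and $\pi_\bullet W$ preserves colimits. So they define a map $m:\pi_\bullet W(\cC)\to\cJ^{sm}$.

Leaving $\bar\partial$ aside, $\Phi(\cC^\bullet)$ is the Koszul complex, in degrees $-1,0,1$, of $\partial_t+1$ acting on $g$ and $\partial_t-1$ acting on $u$. Integration by parts gives
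$$m\left((\partial_t+1)g\otimes u\right)+m\left(g\otimes(\partial_t-1)u\right)=0.$$
So $(v_1,v_2)\mapsto m(v_1+v_2)$, in degree $0$, is a chain map to $\cJ^{sm}$. It commutes with differential operators in $x$ and in $y$. Restoring $\bar\partial$, we obtain a morphism $\Phi(\cC^\bullet)\to\cJ$ in the derived category of $\cD\otimes_\C\Dan$-modules.

For an ordinary sheaf $B$ one has $W(\varrho_!B\otimes F)=B\otimes_\C WF$, since $\varrho_!\C_V=\colim_{U\Subset V}\C_U$. Thus evaluation gives
$$N\otimes_\C\Phi(\cS(N))\to\Phi(\cC^\bullet)\to\cJ,$$
and $\alpha_N$ is the adjoint of this map. It is a transformation of exact functors, and commutes with restriction to open subsets.

\subsection{The comparison theorem}

\begin{definition}
A meromorphic connection $L$ with poles along $H$ is \textbf{split} if, locally on $X$, the set $X\setminus H$ is a finite union of open subanalytic sets $V$ with the following property. The module $\cT_V\otimes_\cA L^*$ has a $\cT_V$-basis $s_1,\ldots,s_k$ such that each $e^{\varphi_j}s_j$ is horizontal, for some tempered weights $\varphi_j$ on $V$.
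\end{definition}

Split connections remain split after enlarging $H$ or pulling back along a projection.

For any holonomic module $N$, there is locally a hypersurface $H$ such that $N(*H)$ is a split meromorphic connection. This follows from the structure theorem of Kedlaya and Mochizuki \cite{Ke,Mo}, in the form given in \cite[\S7]{DK}. That theorem provides $H$ and a projective modification which is an isomorphism off $H$. After a further local ramified covering, $N(*H)$ becomes isomorphic on small sectors to a sum of exponential connections $e^{g_j}$ with $g_j$ meromorphic. The isomorphism and its inverse are holomorphic of moderate growth. We take for $V$ the images of finitely many such sectors, and $\varphi_j=\operatorname{Re}g_j$. The change of basis and the functions $e^{\pm i\operatorname{Im}g_j}$ are tempered on $V$, by the Cauchy and \L ojasiewicz inequalities.

\begin{lemma}\label{lem:split}
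If $L$ is split, then $\alpha_L$ is an equivalence.
\end{lemma}

\begin{proof}
We have $\Sol^E(L)_H=0$ by \cite[\S9]{DK}. So by \eqref{eq:cut} and Lemmas \ref{lem:mero} and \ref{lem:sol}, tensoring with $W(\C_H)$ kills the source and the target of $\alpha_L$. By Mayer--Vietoris, it suffices to show that $\cI_V\otimes\alpha_L$ is an equivalence for each $V$.

The solution $e^{t+\varphi_j}s_j$ is tempered on $\{x\in V,\ t+\varphi_j<a\}$. These solutions define a map
$$\beta:\bigoplus_j\colim_a\C_{\{x\in V,\ t+\varphi_j<a\}}[1]\to\cS(L)_V.$$
Over $V\times\R$, the Spencer resolution and the basis $(s_j)$ identify $\cS(L)[-1]$ with the sum of the tempered de Rham complexes with differentials $d-d(t+\varphi_j)\wedge$. The substitution $t\mapsto t+\varphi_j(x)$ preserves subanalytic sets and tempered functions. It turns the $j$-th component of $\beta$ into the last equivalence of Lemma \ref{lem:sol}. So $\beta$ is an equivalence.

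By Lemma \ref{lem:exp} and the formula for $m$, the map $(\cI_V\otimes\alpha_L)\circ\Phi(\beta)$ is, up to sign,
$$\bigoplus_je^{-\varphi_j}\cI_V\to L^*\otimes_\cA\cI_V,\qquad(h_j)\mapsto\sum_jh_je^{\varphi_j}s_j.$$
This is an isomorphism, because $(s_j)$ is a $\cT_V$-basis.
\end{proof}

\begin{theorem}\label{thm:prol}
Let $N$ be a bounded complex of $\Dan$-modules with holonomic cohomology on a complex manifold $X$. Then $\RH(\Sol^EN)\simeq\Prol(N)$, naturally in $N$. If $i:M\to X$ is a complexification of a real analytic manifold, then $\RH(i^{-1}\Sol^EN)\simeq\Prol(N|_M)$.
\end{theorem}

\begin{proof}
Fix $x\in X$, and let $Q(N)$ be the stalk at $x$ of the cone of $\alpha_N$. This is an exact functor of the germ of $N$. If $N$ is a module, then $Q(N)$ lies in degrees $\ge-2$. We show that $Q(N)=0$ for all holonomic modules $N$, by induction on the dimension $d$ of the germ $Z$ of the support.

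Let $n=\dim X$. Near $x$, choose a projection $p:X\to X'\subseteq\C^d$ which is finite on $Z$. The analytic direct image $p_+N$ is holonomic. Choose a hypersurface $H'\subset X'$, empty if $d=0$, with two properties. First, over $X'\setminus H'$ the set $Z$ is an unramified covering and $N$ is the direct image of a flat connection on $Z$. Second, $L=(p_+N)(*H')$ is a split meromorphic connection.

Let $p^*L$ be the analytic inverse image of $L$. The adjunction map $N\to p^*p_+N[n-d]$ \cite[Chapter 4]{Ka03} induces a map to algebraic local cohomology,
$$N\to C:=R\Gamma_{[Z]}(p^*L)[n-d].$$
The complex $C$ is represented by a finite \v{C}ech complex of localizations of $p^*L$. These are split, so $Q(C)=0$ by Lemma \ref{lem:split}.

Locally over $X'\setminus H'$, the set $Z$ is a disjoint union of graphs $\iota_k$, and $N=\bigoplus_k\iota_{k+}E_k$ for flat connections $E_k$. There $N\to C$ is the inclusion into $\bigoplus_{k,l}\iota_{k+}E_l$. Hence the modules $H^jC$ for $j\neq0$, and the kernel of $N\to H^0C$, are supported in $Z\cap p^{-1}H'$. This set has dimension less than $d$, so $Q$ kills them. It follows that $Q(H^0C)=0$, and that
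$$Q(N)\simeq Q(N_1)[-1],\qquad N_1=\operatorname{coker}(N\to H^0C).$$
The module $N_1$ is again holonomic, with support of dimension at most $d$. Iterating, we find that $Q(N)$ lies in degrees $\ge k-2$ for every $k$. So $Q(N)=0$. By Lemma \ref{lem:sol}, this proves the first statement.

For the second, note that $i^*$ is computed by a finite Koszul complex. Hence $i^*\cJ_X\simeq\cJ_M$, and a local finite free resolution of $N$ gives $i^*\Prol(N)\simeq\Prol(N|_M)$. Now apply Proposition \ref{prop:ops} i).
\end{proof}

\section{Holonomic smooth $\cD$-modules}\label{sec:hol}

By a holonomic system on a real analytic manifold we mean the restriction of a holonomic module on a complexification. A subcategory is thick if it is closed under shifts, cones and retracts. The following definition refers neither to sheaves with growth conditions nor to subanalytic sets.

\begin{definition}
An object $K\in\DMod(M)$ is \textbf{holonomic} if each point has an open neighborhood $V$ such that $K|_V$ lies in the thick subcategory generated by the objects $f_*\Prol(N)$. Here $f:Y\to V$ is a proper analytic map and $N$ is a holonomic system on $Y$. We denote the full subcategory of these objects by $\DMod_{hol}(M)$.
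\end{definition}

\begin{theorem}\label{thm:rh}
For every real analytic manifold $M$, the functor $\RH$ restricts to an equivalence
$$\Erc(M)\stackrel{\sim}{\longrightarrow}\DMod_{hol}(M).$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ff}, we only need to identify the image.

Let $K$ be holonomic. By Theorem \ref{thm:prol} and Proposition \ref{prop:ops} iii), each $f_*\Prol(N)$ lies in $\RH(\Erc(V))$. This subcategory is thick, by Theorem \ref{thm:ff} and (E2), so it contains $K|_V$. Hence for subanalytic $U\Subset V$, the object $\cI_U\otimes K$ is built by shifts and cones from exponential modules with compact support in $V$. It therefore lies in $\RH(\bE_c(M))$. By Mayer--Vietoris, the same holds for every relatively compact open subanalytic $U\subseteq M$. Since $K$ is the colimit of these objects, $K\simeq\RH(F)$ for some $F\in\bE(M)$. By \eqref{eq:cut} and full faithfulness, each $F_U$ lies in $\bE_c(M)$. So $F$ is $\R$-constructible.

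Conversely, holonomicity is local. By (E2), it therefore suffices to show that $\RH(A\conv\one)$ is holonomic for every constructible complex $A$ on $M\times\PR$ with compact support. Let $\mathcal{G}$ be the thick subcategory generated by the complexes $u_*\C_Y$, with $Y$ compact and $u:Y\to M\times\PR$ analytic. We claim that $A\in\mathcal{G}$, and argue by induction on the dimension $d$ of its support $Z$.

By the uniformization theorem \cite[Theorem 0.1]{BM}, $Z$ is the image of such a map $u$. Triangulate $Z$ so that the cohomology sheaves of $A$ and of $u_*\C_Y$ are constant on open simplices. Let $S$ be the union of the open $d$-simplices. By induction $(u_*\C_Y)_{Z\setminus S}\in\mathcal{G}$, so $(u_*\C_Y)_S\in\mathcal{G}$. This complex has $\C_\sigma$ as a retract for each open $d$-simplex $\sigma$. Hence $A_S\in\mathcal{G}$. Since $A_{Z\setminus S}\in\mathcal{G}$ by induction, the claim follows.

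It remains to treat $A=u_*\C_Y$. Write $u=(f,g)$ and $Y_g=g^{-1}(\R)$. Components of $Y$ on which $g$ is identically $\infty$ contribute nothing, and we discard them. By (E1) and (E3), $A\conv\one\simeq f_*\EE(Y_g,g)$. By Proposition \ref{prop:ops} iii) and Lemmas \ref{lem:exp} and \ref{lem:mero},
$$\RH(A\conv\one)\simeq f_*\cE(Y_g,g)\simeq f_*\Prol(L),$$
where $L$ is the meromorphic connection generated by $e^{-g}$. This object is holonomic.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[i)] Holonomic smooth $\cD$-modules are stable under tensor products, analytic inverse images and proper analytic direct images.
\item[ii)] If $M$ is compact and $K,K'$ are holonomic, then $\bigoplus_k\Ext^k_{\cD_M}(K,K')$ is finite dimensional.
\item[iii)] Two holonomic systems on $M$ have equivalent prolongations if and only if their enhanced solution complexes have equivalent restrictions to $M$.
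\end{itemize}
\end{corollary}

\begin{proof}
Statement i) follows from Proposition \ref{prop:ops}, (E1) and (E3), and iii) follows from Theorems \ref{thm:ff} and \ref{thm:prol}. For ii), it suffices to consider maps from $\EE(U,\varphi)$ to $\EE(V,\psi)$. As in Lemma \ref{lem:good}, we may assume that $V\subseteq U$ and $\varphi=0$. By (E4), the complex of maps is the colimit of the complexes $\RHom(\C_{U\times[0,\infty)},\C_{\{t\ge\psi+a\}})$. These are finite dimensional by constructibility, and they stabilize for $a\gg0$ by Hardt's triviality theorem.
\end{proof}

\begin{remark}
Let $\mathcal{M}$ be a supermanifold with body $M$. The de Rham stack of \cite{Ca} is defined by evaluation on reduced algebras, and these are purely even. So $M_{dR}\simeq\mathcal{M}_{dR}$. Any choice of real analytic structure on $M$ therefore realizes $\bE(M)$ as a coreflective subcategory of the complexification of $\QC(\mathcal{M}_{dR})\simeq\DMod(\mathcal{M})$.
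\end{remark}

\end{document}
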